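\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\Op}{{\rm Op}\,}
\newcommand{\Ar}{A_{\rm ret}}

\begin{document}

\title{Entropy of an arbitrarily accelerating black hole without local equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the entropy of a scalar field in a thin film outside any smooth non-stationary event horizon, including that of the arbitrarily accelerating Kinnersley black hole. The entropy is defined by the information that the film shares with the interior of the hole at an earlier time. We derive its leading term for every quasi-free Hadamard state, without the WKB approximation and without assuming thermal equilibrium. It depends on the position and thickness of the film as in the thin film brick-wall model, with a universal coefficient. The geometric factor, however, is a retarded area, built from the average of the inverse horizon metric along the generators. Under the null energy condition the retarded area obeys a second law, and it is smaller than the area whenever the horizon grows.
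\end{abstract}

\maketitle

\section{Introduction}

A stationary black hole has an entropy equal to one quarter of its horizon area \cite{BH}. The brick-wall model attributes this entropy to a thermal gas of field quanta outside the horizon \cite{tH}. The thin film version keeps only the gas in a layer $\epsilon<R<\epsilon+\delta$, where $R$ is a radial coordinate that vanishes on the horizon \cite{LZ}. He and Zhao applied it to Kinnersley's black hole with variable mass and rectilinear acceleration \cite{Kin,HZ}. They found an entropy density proportional to $\delta/[\epsilon(\epsilon+\delta)]$ and chose the cutoffs so that it equals $1/4$. The method has also been applied to other fields and other non-stationary holes \cite{later}.

This approach has three weak points. Local equilibrium is assumed, although no Killing vector defines it. The usual WKB count misses the exact mode sum by two orders of magnitude even for a static horizon \cite{LOY}. Finally, the cutoffs are adjusted at each time and angle, and in this way any positive density can be turned into $1/4$.

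Half the mutual information of two separated regions is a finite, covariant form of the entanglement entropy, and it needs no equilibrium \cite{Cas,CHMY}. The work closest to ours is that of Casini \cite{Cas}. For parallel faces of area $A$ at distance $d$ in the Minkowski vacuum, the mutual information is $c_*A/d^2$, with $c_*\approx0.0055$ for a real scalar. For two almost null separated spheres he used conformal symmetry to obtain $c_*\sqrt{A_0A_1}/d^2$. There are also exact results for fermions and spheres in flat space \cite{AM}, rigorous entanglement bounds of area type in static spacetimes \cite{HS}, null limits of entropy in flat space \cite{BCFM}, and a thermal scaling limit at spherical trapping horizons \cite{KPV}. To our knowledge, the entropy of a film on an expanding and shearing horizon has not been derived from the state of the field.

We derive it in this paper. Take two cross sections $C_0$ and $C_1$ of the horizon, with $C_1$ the later one. Let $I(\epsilon)$ be the mutual information between the interior at $C_0$ and the region $R>\epsilon$ at $C_1$. The entropy contributed by the film is
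\begin{equation}
S=\tfrac12\left[I(\epsilon)-I(\epsilon+\delta)\right].
\label{def}
\end{equation}
Label the generators by $z=(z^1,z^2)$. Let $\lambda$ be the affine parameter with tangent $\nabla^aR$ at $C_1$, and let $q(\lambda,z)$ be the $2\times2$ metric of the horizon. We prove that in every quasi-free Hadamard state, as $\epsilon\to0$ with $\delta/\epsilon$ fixed,
\begin{equation}
S=\frac{c_*}{4}\,\frac{\delta}{\epsilon(\epsilon+\delta)}\int\frac{\dd^2z}{\sqrt{\det Q}}+o(\epsilon^{-1}),
\qquad Q(z)=\int_{C_0}^{C_1}q^{-1}\,\dd\lambda .
\label{main}
\end{equation}
No symmetry or slow variation is needed, and the two sections may be any finite time apart. The scaling behind Eq.~(\ref{main}) is Penrose's plane wave limit along each generator, whose relation to the van Vleck determinant is well known \cite{Pen}.

Section II describes the metric and states our geometric assumptions. Section III gives the correlations of the field near the horizon, which take the place of a local temperature. We prove Eq.~(\ref{main}) in Sec.~IV, study its geometric factor in Sec.~V, and conclude in Sec.~VI.

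\section{Metric and horizon}

In advanced time, Kinnersley's metric can be written as
\begin{equation}
\dd s^2=-\Big(1-2r\psi-\frac{2M}{r}\Big)\dd v^2+2\,\dd v\,\dd r+r^2\big|\dd{\bf n}+\hat\nabla\psi\,\dd v\big|^2,
\qquad \psi={\bf a}(v)\cdot{\bf n}.
\end{equation}
Here ${\bf n}$ is a point of the unit sphere and $\hat\nabla$ is the gradient on that sphere. The mass $M(v)>0$ and the vector ${\bf a}(v)$ are arbitrary smooth functions. The case of Ref.~\cite{HZ} is $\psi=a(v)\cos\theta$. As in that paper, we suppose that the horizon is a smooth surface $r=r_H(v,{\bf n})$, and we put $R=r-r_H$. Then $g^{vR}=1$ and
\begin{equation}
g^{RR}=1-2\dot r_H-2r\psi-\frac{2M}{r}+2\hat\nabla\psi\cdot\hat\nabla r_H+\frac{|\hat\nabla r_H|^2}{r^2}.
\label{gRR}
\end{equation}
The horizon equation is $g^{RR}=0$ at $R=0$. The generators have tangent $\nabla^aR$ and inaffinity $\kappa=\frac12\partial_rg^{RR}$, so that
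\begin{equation}
\frac{\dd{\bf n}}{\dd v}=-\hat\nabla\psi-\frac{\hat\nabla r_H}{r_H^2},\qquad
\kappa=\frac{M}{r_H^2}-\psi-\frac{|\hat\nabla r_H|^2}{r_H^3},\qquad
\dd\lambda=\exp\Big(-\int_v^{v_1}\kappa\,\dd v'\Big)\dd v .
\label{gen}
\end{equation}
We take $C_0$ and $C_1$ at $v=v_0$ and $v=v_1$. The metric $q$ is the pullback of $r_H^2|\dd{\bf n}|^2$ by the flow in Eq.~(\ref{gen}).

The calculation uses only the following assumptions.
\begin{enumerate}
\item[(i)] Spacetime is smooth and globally hyperbolic. The horizon $H$ is the boundary of an open set, the black hole, which contains its own future.
\item[(ii)] $C_0$ and $C_1$ are closed spacelike surfaces in $H$, joined one-to-one by generator segments, with $C_1$ the later one. Near these segments $H$ is a smooth null hypersurface.
\item[(iii)] Each $C_i$ lies in a smooth spacelike Cauchy surface $\Sigma_i$.
\end{enumerate}
They hold in the case above. By the Kerr--Schild form of the metric, its causal curves are also causal for $M=0$, and $r$ decreases along them wherever $r$ is small. Hence causal diamonds are compact. Thin collars of the surfaces $v-v_i={\rm const}\times R$, with a positive constant, are spacelike and acausal, so they extend to Cauchy surfaces \cite{BS}.

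In general, let $\mathcal C$ be the space of generators. On $\Sigma_1$ we use coordinates $(R,z)$, where $R$ is any smooth function that is zero on $C_1$, positive outside, and has $\dd R\ne0$. We normalize $\ell=\partial_\lambda$ by $\ell\cdot\partial_R=1$. On $\Sigma_0$ we use coordinates $(s,z)$, with $s>0$ inside and $\ell\cdot\partial_s=-1$ at $C_0$. The two regions are
\begin{equation}
\text{in}:\ 0<s<s_0\ \text{ on }\Sigma_0,\qquad\qquad
\text{out}:\ \epsilon<R<s_0\ \text{ on }\Sigma_1,
\end{equation}
where $s_0$ is small and fixed. It will drop out of the result. Below, $C$ and $c$ are positive constants independent of $\epsilon$.

A future-directed causal curve that starts inside or on $H$ and ends outside or on $H$ lies in $H$. It is therefore part of a generator. In particular no such curve runs from $C_1$ to $C_0$, nor from a thin collar of $C_1$ to one of $C_0$. Thus points of the closed collars $0\le s\le s_0$ and $0\le R\le s_0$ are causally related only if they are the ends of one generator segment.

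We next expand the world function $\sigma$, half the squared geodesic distance, about such a pair. Let $\Lambda(z)$ be the affine length of the segment. The gradients of $\sigma$ at its ends are $-\Lambda\ell$ and $\Lambda\ell$. The components $\zeta$ of a transverse Jacobi field in the coordinates $z$ obey $\partial_\lambda(q\,\partial_\lambda\zeta)=0$. A Jacobi field that vanishes at $C_0$ and has $q\,\partial_\lambda\zeta=p$ therefore arrives at $C_1$ with $\zeta=Qp$. Since $Q$ is positive definite, there are no conjugate points, and $\sigma$ is smooth near the pair. The same relation gives the transverse Hessian of $\sigma$ and the van Vleck determinant $\Delta$. For the points $(s,z)$ and $(R,z+\zeta)$ we find
\begin{equation}
\sigma=\Lambda\Big(s+R+\tfrac12\,\zeta\cdot Q^{-1}\zeta\Big)+O\big((|s|+R+|\zeta|^2)^{3/2}\big),
\qquad
\Delta=\frac{\Lambda^2}{\det Q\,\sqrt{\det q_0\det q_1}},
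\label{sigma}
\end{equation}
where $\Delta$ is evaluated on the generator and $q_i$ is the metric of $C_i$.

Causally related points close to such a pair are joined by a causal geodesic close to the generator, so they have $\sigma\le0$. But Eq.~(\ref{sigma}) gives $\sigma>0$ for $R\ge\epsilon$ and $s\ge-c\epsilon$. Together with compactness of the collars, this shows that for small $\epsilon$
\begin{equation}
\text{no point of }\Sigma_0\text{ with }-c\epsilon\le s\le s_0+c\epsilon\text{ is causally related to the outer region.}
\label{gap}
\end{equation}

\section{State of the field near the horizon}

\subsection{Correlations on each surface}

Let $\phi$ be a real Klein--Gordon field with any mass and curvature coupling, in a quasi-free Hadamard state \cite{Had}. On $\Sigma_0$ we smear it with data $f=(f_0,f_1)$,
\begin{equation}
\Phi(f)=\int\big(f_0\,\phi+f_1\,\nu^{-1}\partial_\perp\phi\big)(\det q)^{1/4}\,\dd s\,\dd^2z .
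\end{equation}
Here $\partial_\perp$ is the future unit normal, $\nu$ is the length of $\dd s$ in $\Sigma_0$, and $q$ is the metric of the surface $s={\rm const}$. The $f_a$ are half-densities in $z$. On $\Sigma_1$ we do the same with $s$ replaced by $s'=R-\epsilon$. On each surface
\begin{equation}
\langle\Phi(f)^*\Phi(f')\rangle=\Gamma(f,f')+\tfrac i2\Omega(f,f'),\qquad
\Omega(f,f')=\int(\bar f_0f_1'-\bar f_1f_0')\,\dd s\,\dd^2z,
\end{equation}
where $\Gamma$ is the symmetrized two-point function.

We use the following known form of the Hadamard condition \cite{GW,Had}. On a spacelike Cauchy surface, the symmetrized correlations of $(\phi,\partial_\perp\phi)$ form a matrix of pseudodifferential operators. Its entry $(a,b)$ has order $a+b-1$, and its principal symbol is $\frac12{\rm diag}(|\xi|^{-1},|\xi|)$. With our normalization, the principal symbol of $\Gamma$ is therefore
\begin{equation}
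\tfrac12\,{\rm diag}\big(|\xi_s|^{-1},|\xi_s|\big)\quad\text{where }\xi_z=0 .
\label{symb}
\end{equation}
For data supported in a fixed compact set, $\Gamma(f,f)^{1/2}$ is equivalent to the norm of $H^{-1/2}\oplus H^{1/2}$ \cite{Ver}. The upper bound comes from the orders, and the lower bound from $|\Omega(f,f')|^2\le4\Gamma(f,f)\Gamma(f',f')$.

\subsection{Correlations across the horizon}

Between the two regions $\Omega$ vanishes and $\Gamma$ has a smooth kernel $X_{ab}$, $a,b\in\{0,1\}$. It stays smooth as $\epsilon\to0$, except at the two ends of a generator. Near those,
\begin{equation}
\langle\phi(x)\phi(x')\rangle=\frac{\Delta^{1/2}}{8\pi^2\sigma}+V\ln\sigma+W,
\label{had}
\end{equation}
with $V$ and $W$ as many times differentiable as we wish.

Equation (\ref{had}) holds however long the segment is, by the usual propagation argument \cite{FSW}. The segment is the whole causal diamond of its ends, so it has arbitrarily thin causally convex neighborhoods. In the absence of conjugate points, the Hadamard coefficients are smooth on such a neighborhood. Subtract a long partial sum of the Hadamard series from the two-point function. As a function of $x'$, the difference solves the field equation with a highly differentiable source, and it is highly differentiable near a Cauchy surface through $x$. It is therefore highly differentiable throughout the neighborhood, jointly in $x$ and $x'$.

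Put $w=\epsilon+s+s'+|\zeta|^2$, where $|\zeta|^2$ is extended to a smooth positive function away from $\zeta=0$. For small $w$, Eq.~(\ref{sigma}) shows that $\sigma$ is comparable to $w$ and that its transverse gradient is $O(\sqrt w)$. All its other derivatives are bounded. Hence
\begin{equation}
\big|\partial_s^{\,i}\partial_{s'}^{\,i'}\partial_{z,z'}^{\,\beta}X_{ab}\big|\le C_{ii'\beta}\;w^{-1-a-b-i-i'-|\beta|/2}.
\label{bound}
\end{equation}
Now set $s=\epsilon u$, $s'=\epsilon u'$ and $\zeta=\sqrt\epsilon\,y$. At the ends of a generator, $\nu^{-1}\partial_\perp\sigma$ equals $\partial_s\sigma$ on $\Sigma_0$ and $-\partial_{s'}\sigma$ on $\Sigma_1$. Equations (\ref{sigma}) and (\ref{had}) give
\begin{equation}
\epsilon^{1+a+b}X_{ab}\ \longrightarrow\
\partial_u^a(-\partial_{u'})^b\,\frac{(\det Q)^{-1/2}}{4\pi^2\left[2(1+u+u')+y\cdot Q^{-1}y\right]},
\label{lim}
\end{equation}
with all derivatives, uniformly on bounded sets. The Fourier transform of the limit in $y$ is
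\begin{equation}
\partial_u^a(-\partial_{u'})^b\,\frac1{2\pi}K_0\big(m\sqrt{1+u+u'}\big),\qquad m^2=2\,k\cdot Qk .
\label{K0}
\end{equation}
The state has disappeared, and the geometry enters only through the effective mass $m$ of each transverse mode $k$.

\subsection{Mutual information}

The mutual information is the relative entropy of the state with respect to the product of its restrictions to the two regions. It equals the supremum of $S_{\rm in}+S_{\rm out}-S_{\rm in,out}$ over finite sets of canonical pairs in each region \cite{OP}. For $|t|<\frac12$, define the Hermitian form $G_t=\Gamma+it\Omega$. Since $G_{\pm1/2}\ge0$, we have
\begin{equation}
\alpha\Gamma\le G_t\le2\Gamma,\qquad \alpha=1-2|t| .
\label{Gt}
\end{equation}

A Gaussian state of $n$ canonical pairs, with symplectic eigenvalues $\nu_j$, has $\det G_t=\prod_j(\nu_j^2-t^2)$. Its entropy is
\begin{equation}
\sum_j\Big[(\nu_j+\tfrac12)\ln(\nu_j+\tfrac12)-(\nu_j-\tfrac12)\ln(\nu_j-\tfrac12)\Big]
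=n+\frac12\int_{-1/2}^{1/2}\ln\det G_t\,\dd t .
\end{equation}
This is a variant of the resolvent formulas reviewed in Ref.~\cite{CH}. Let $G_{\rm in}$ and $G_{\rm out}$ be the diagonal blocks of $G_t$. Its off-diagonal block is $X$. Expanding the block determinant, as in the classical formula of Gelfand and Yaglom \cite{GY}, we get
\begin{equation}
I=\frac12\int_{-1/2}^{1/2}J_t\,\dd t,\qquad J_t=-\sum_j\ln\big[1-\rho_j(t)^2\big],
\label{MI}
\end{equation}
where $\rho_1(t)\ge\rho_2(t)\ge\dots$ are the singular values of
\begin{equation}
K_t=G_{\rm in}^{-1/2}\,X\,G_{\rm out}^{-1/2}.
\end{equation}
As the finite sets are enlarged, each $\rho_j(t)$ increases to its value for the full regions. By monotone convergence, Eq.~(\ref{MI}) holds for the full regions too.

The numbers $1-\rho_j(t)$ are the min-max values of $G_t(f-g,f-g)/[G_t(f,f)+G_t(g,g)]$, with $f$ inside and $g$ outside. Since $X$ does not depend on $t$, Eq.~(\ref{Gt}) gives
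\begin{equation}
\rho_j(t)\le\rho_j(0)/\alpha,\qquad 1-\rho_j(t)\ge\tfrac12\alpha\,[1-\rho_j(0)].
\label{comp}
\end{equation}

\section{Entropy of the film}

We have to find the distribution of the $\rho_j(t)$ as $\epsilon\to0$. We first bound their number, then compute the limit, and finally control those close to $1$.

\subsection{Number of correlated modes}

Let $T=(1-\nabla_{\mathcal C}^2)^{1/2}$ for a fixed metric on $\mathcal C$, and let $D=T+\partial_s$. The map
\begin{equation}
f\mapsto F=(D^{-1/2}f_0,\ D^{1/2}f_1)
\label{W}
\end{equation}
takes $H^{-1/2}\oplus H^{1/2}$ isometrically to $L^2$ and preserves support in $s\ge0$. It identifies the data of each region with a subspace of $\mathcal L=L^2(\mathbb R_+\times\mathcal C;\mathbb C^2)$. Call the projections on these subspaces $P_{\rm in}$ and $P_{\rm out}$. There $G_{\rm in}$ and $G_{\rm out}$ become operators lying between $c\alpha$ and $C$. We cut the kernel $X_{ab}$ off smoothly just beyond the far ends of the collars and regard it as an operator $X$ on $\mathcal L$. Then $K_t=G_{\rm in}^{-1/2}P_{\rm in}XP_{\rm out}G_{\rm out}^{-1/2}$.

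A function $h$ on $s\ge0$, paired with $f_a$, corresponds to the vector $(D^*)^{1/2-a}h$ restricted to $s>0$. We have
\begin{equation}
(D^*)^{-1/2}h(s)=\int_0^\infty\frac{e^{-xT}h(s+x)}{\sqrt{\pi x}}\,\dd x,\qquad
(D^*)^{1/2}=(D^*)^{-1/2}(T-\partial_s).
\label{Dint}
\end{equation}
Suppose that $h$ is a bump of height one and sides $l\times\sqrt l\times\sqrt l$, supported in $s\le Cl$. Its $L^2$ norm is $O(l)$. By Young's inequality, the corresponding vector has norm $O(l^{1/2+a})$.

Following a standard method \cite{BSo}, we split the kernel into dyadic pieces on which $w$ is comparable to $l$. We split each piece into $O(1/l)$ parts supported in products of two such boxes. By Eq.~(\ref{bound}), each part is $l^{-1-a-b}$ times a function with bounded derivatives in the rescaled box. Expand this function in a Fourier series on a larger box. This writes the part as a sum of rank-one operators whose norms decrease faster than any power of the Fourier index. The overall size of these norms is
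\begin{equation}
l^{-1-a-b}\;l^{1/2+a}\;l^{1/2+b}=1 .
\end{equation}
For $0<p\le1$, the sum $\|Z\|_p^p$ of the $p$th powers of the singular values is subadditive in $Z$ \cite{BSo}. Let $X^{>l}$ be the operator left after the region $w\le l$ is removed by a smooth cutoff that equals one for $w\ge2l$. Summing over boxes and dyadic scales, we obtain
\begin{equation}
\|X^{>l}\|_p^p\le C_p/l,\qquad\text{and in particular}\qquad\sum_j\rho_j(0)^{1/2}\le C/\epsilon .
\label{Sp}
\end{equation}
The second bound holds because $X=X^{>\epsilon/2}$.

\subsection{Distribution of the correlations}

Rescale $s=\epsilon u$ unitarily. Then $\mathcal L=\mathfrak h\otimes L^2(\mathcal C)$ with $\mathfrak h=L^2(\mathbb R_+;\mathbb C^2)$, and $\epsilon D=\epsilon T+\partial_u$. Let Op denote semiclassical quantization on $\mathcal C$, with $k=-i\sqrt\epsilon\,\partial_z$.

Call a symbol elementary if it is a finite sum of terms $b(z,k)|e\rangle\langle e'|$, with $e,e'\in\mathfrak h$ and $b$ a Schwartz function. Let $\Pi_N$ be the spectral projection on $\sqrt\epsilon\,T\le N$, which has rank $O(N^2/\epsilon)$. For an elementary symbol $\mathsf y$, the error in replacing $\Op\mathsf y$ by $\Pi_N(\Op\mathsf y)\Pi_N$ tends to zero as $N\to\infty$ in the seminorm
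\begin{equation}
[\![Z]\!]=\limsup_{\epsilon\to0}\ \epsilon\,\|Z_\epsilon\|_1 .
\end{equation}
We say that a family $Z_\epsilon$ has symbol $\mathsf y$ if there are elementary $\mathsf y_n$ with $\int\|\mathsf y_n-\mathsf y\|_1\,\dd^2z\,\dd^2k\to0$ and $[\![Z-\Op\mathsf y_n]\!]\to0$. In that case, for every Lipschitz function $\mathcal F$ with $\mathcal F(0)=0$,
\begin{equation}
\epsilon\,{\rm Tr}\,\mathcal F(|Z_\epsilon|)\to\int\frac{\dd^2z\,\dd^2k}{(2\pi)^2}\,{\rm Tr}\,\mathcal F(|\mathsf y|).
\label{weyl}
\end{equation}
For elementary symbols this is the Weyl law. It follows from the semiclassical product and trace formulas \cite{Zw} and polynomial approximation of $\mathcal F$. The general case follows because the singular values of two operators differ in $\ell^1$ by at most the trace norm of their difference.

We first find the symbol of $X$. For $F\in\mathfrak h$ write $f=(\partial_u^{1/2}F_0,\partial_u^{-1/2}F_1)$. Let $\mathsf x(m)$ be the operator on $\mathfrak h$ whose matrix elements are those of the kernel (\ref{K0}) between such data.

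By Eq.~(\ref{Sp}), $[\![X^{>N\epsilon}]\!]\le C/N$. In the rest of $X$ the variables $u,u',y$ are bounded. By Eq.~(\ref{lim}), this rest can be approximated, with any fixed number of derivatives, by finite sums of products $h(u)h'(u')B(z,y)$. The box estimate of Sec.~IV\,A shows that the error is small in $[\![\,\cdot\,]\!]$.

Under the rescaling, $f_a$ carries a factor $\epsilon^{a-1}$ and $\dd s\,\dd s'$ carries $\epsilon^2$. Each product therefore acts on $\mathcal C$ with kernel $\epsilon^{-1}B(z,\zeta/\sqrt\epsilon)$, which quantizes the Fourier transform of $B$. On the range of $\Pi_N$ we have $\epsilon T\to0$, so Eq.~(\ref{Dint}) gives $(\epsilon T-\partial_u)^{\pm1/2}h\to(-\partial_u)^{\pm1/2}h$ in $L^2(\mathbb R_+)$. Thus $X$ is approximated by operators with elementary symbols.

By Eq.~(\ref{weyl}) with $\mathcal F(\rho)=\rho$, these symbols form a Cauchy sequence in the integrated trace norm. Their matrix elements converge, as distributions in $k$, to those of Eq.~(\ref{K0}). Hence $X$ has symbol $\mathsf x(m)$.

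Next we treat the diagonal blocks. Let $\mathsf g_t$ be the operator on $\mathfrak h$ defined by
\begin{equation}
\langle F,\mathsf g_tF\rangle=\tfrac12\|F\|^2+it\int(\bar f_0f_1-\bar f_1f_0)\,\dd u .
\label{gt}
\end{equation}
It lies between $\alpha/2$ and $1$. We claim that for fixed $e\in\mathfrak h$ and $N$, uniformly over unit vectors $\varphi$ in the range of $\Pi_N$,
\begin{equation}
P_{\rm in}(e\otimes\varphi)-e\otimes\varphi\to0,\qquad
G_{\rm in}P_{\rm in}(e\otimes\varphi)-(\mathsf g_te)\otimes\varphi\to0 .
\label{strong}
\end{equation}

It suffices to take $e=(\partial_u^{-1/2}f_0,\partial_u^{1/2}f_1)$ with $f_a\in C_0^\infty(0,\infty)$ and $\int f_0\,\dd u=0$, since these vectors are dense. The data $f^\epsilon=(\epsilon^{-1}f_0(s/\epsilon)\varphi,\ f_1(s/\epsilon)\varphi)$ lie in the inner region. Their image under the map (\ref{W}) is $e\otimes\varphi+o(1)$, by dominated convergence in the Fourier variable of $u$. This proves the first limit.

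These data have normal frequencies of order $1/\epsilon$ and transverse frequencies $O(\epsilon^{-1/2})$. They therefore concentrate at infinity in the direction $\xi_z=0$. By Eq.~(\ref{symb}), the principal symbol of $\Gamma-\frac12{\rm diag}(|D|^{-1},|D|)$ vanishes in that direction, so this operator sends $f^\epsilon$ to zero in the dual norm. The operator subtracted is exactly $\frac12$ in the representation (\ref{W}). In the same representation, $\Omega$ is a bounded Fourier multiplier formed from $(D/D^*)^{\pm1/2}$, and on $e\otimes\varphi$ it converges to its value at $\epsilon T=0$. So $G_{\rm in}P_{\rm in}(e\otimes\varphi)=P_{\rm in}[(\mathsf g_te)\otimes\varphi]+o(1)$. Applying the first limit to $\mathsf g_te$ gives the second.

The outer region is treated identically, because the subtracted operator is invariant under the shift $s'=R-\epsilon$. By iteration and polynomial approximation, Eq.~(\ref{strong}) also holds with $G^{-1/2}$ and $\mathsf g_t^{-1/2}$ in place of $G$ and $\mathsf g_t$. An operator of norm $o(1)$ and rank $O(1/\epsilon)$ is zero in $[\![\,\cdot\,]\!]$. Therefore $K_t$ has symbol $\mathsf g_t^{-1/2}\mathsf x(m)\mathsf g_t^{-1/2}$.

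Let $\rho^0_j(t,m)$ be the singular values of this symbol. They involve neither the spacetime nor the state. The substitution $k\to(2Q)^{-1/2}k$ in Eq.~(\ref{weyl}) gives
\begin{equation}
\epsilon\sum_j\mathcal F\big(\rho_j(t)\big)\to\frac1{4\pi}\int\frac{\dd^2z}{\sqrt{\det Q}}\int_0^\infty m\,\dd m\sum_j\mathcal F\big(\rho_j^0(t,m)\big).
\label{dist}
\end{equation}

\subsection{Almost perfectly correlated modes}

The function $-\ln(1-\rho^2)$ is unbounded, so Eq.~(\ref{dist}) does not yet apply to it. We now show that
\begin{equation}
\#\{j:\rho_j(0)>1-\eta\}\le C\sqrt\eta/\epsilon\qquad(0<\eta\le\tfrac12),
\label{near}
\end{equation}
with $C$ independent of $\eta$. We carry all data to $\Sigma_0$ by the field equation, where they lie in a fixed compact set. Norms and orthogonality now refer to $\Gamma$. Below, $f$ denotes inner data and $g$ outer data. By Eq.~(\ref{gap}), $g$ vanishes for $-c\epsilon\le s\le s_0+c\epsilon$.

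Let $l=N\epsilon$ with $1\le N\le s_0/5\epsilon$, and let $\mathcal H_l$ be the closure of the inner data supported in $s>l$. Decompose $f=f'+f''$, with $f'\in\mathcal H_l$ and $f''\perp\mathcal H_l$.

On $\mathcal H_l$ the cross correlation is that of $X^{>l/2}$. By Eq.~(\ref{Sp}), it has at most $C/l$ singular values above $\frac12$. For $g$ in a subspace of codimension at most $C/l$, we therefore have $|\Gamma(f',g)|\le\frac12\|f'\|\|g\|$. Since $\|f'\|^2=\Gamma(f',f-g)+\Gamma(f',g)$, it follows that
\begin{equation}
\|f'\|\le\|f-g\|+\tfrac12\|g\| .
\label{f1}
\end{equation}

To bound $f''$, choose a smooth cutoff $\chi(s)$ supported in $(-c\epsilon,4l)$, equal to one on $[-c\epsilon/2,3l]$, with $|\chi'|\le C/\epsilon$. Let $\beta_1$ and $\beta_0$ be positive bumps of unit integral on $(-c\epsilon/2,0)$ and $(2l,3l)$, respectively. Define
\begin{equation}
Ef=\Big(\chi f_0-\beta_0\!\int\!\chi f_0\,\dd s,\ \ \chi\Big[f_1-\!\int\!\beta_1f_1\,\dd s\Big]\Big).
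\end{equation}
Then $Eg=0$ and $Ef-f\in\mathcal H_l$.

The maps $h\mapsto\chi\,[h-\int\beta_ih\,\dd s]$ have norm at most $C\sqrt N$ on $L^2$. They commute with transverse derivatives, and by the Poincar\'e inequality in $s$ they have norm at most $CN$ on $H^1$. By interpolation their norm on $H^{1/2}$ is at most $CN$. The second component of $E$ is one of these maps, and the first is the transpose of the other. Hence $\|E\|\le CN$, and
\begin{equation}
\|f''\|^2=\Gamma(f'',Ef)=\Gamma\big(f'',E(f-g)\big)\le CN\|f''\|\,\|f-g\| .
\label{f2}
\end{equation}
Equations (\ref{f1}) and (\ref{f2}) give $\|f\|\le CN\|f-g\|+\frac12\|g\|$ on the subspace above.

Suppose that more than $C/l$ of the $\rho_j(0)$ exceed $1-\eta$. Some unit combination $g$ of the corresponding outer singular vectors then lies in this subspace. The same combination $f$ of the inner singular vectors has $\|f\|=1$ and $\|f-g\|^2<2\eta$. This forces $\eta\ge c/N^2$. Thus Eq.~(\ref{near}) holds for $C\epsilon^2\le\eta\le c$.

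For larger $\eta$, Eq.~(\ref{near}) follows from Eq.~(\ref{Sp}). For smaller $\eta$, multiply $f-g$ by a cutoff that equals one on the inner region and drops to zero within a distance $c\epsilon$. This gives $\|f\|\le C\epsilon^{-1}\|f-g\|$ for all $f$ and $g$, so $1-\rho_1(0)\ge c\epsilon^2$. The count is therefore zero for $\eta<c\epsilon^2$ and bounded for $\eta\le C\epsilon^2$. This completes the proof of Eq.~(\ref{near}).

\subsection{The entropy}

Fix $t$. By Eqs.~(\ref{comp}) and (\ref{near}), the modes with $\rho_j(t)>1-\eta$ contribute at most $C_t\sqrt\eta\,\ln(1/\eta)$ to $\epsilon J_t$ for small $\eta$. Apply Eq.~(\ref{dist}) to $\mathcal F(\rho)=-\ln[1-\min(\rho,1-\eta)^2]$ and let $\eta\to0$. We conclude that Eq.~(\ref{dist}) also holds for $\mathcal F(\rho)=-\ln(1-\rho^2)$.

It remains to integrate over $t$. By Eq.~(\ref{comp}), a mode with $\rho_j(0)\le\alpha/2$ contributes at most $2[\rho_j(0)/\alpha]^{1/2}$ to $J_t$. By Eq.~(\ref{Sp}), there are at most $C\alpha^{-1/2}/\epsilon$ other modes. Each of them contributes at most $\ln(2/\alpha)-\ln[1-\rho_j(0)]$. The terms $-\ln[1-\rho_j(0)]$ sum to at most $C/\epsilon$, by Eqs.~(\ref{Sp}) and (\ref{near}). Hence
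\begin{equation}
\epsilon J_t\le C\alpha^{-1/2}\big[1+\ln(2/\alpha)\big],
\end{equation}
which is integrable in $t$. Dominated convergence in Eq.~(\ref{MI}) gives
\begin{equation}
\lim_{\epsilon\to0}\epsilon I(\epsilon)=\frac{c_*}{2}\int\frac{\dd^2z}{\sqrt{\det Q}},
\label{Iasym}
\end{equation}
where
\begin{equation}
c_*=\frac1{2\pi}\int_0^\infty m\,I_2(m)\,\dd m,\qquad
I_2(m)=-\frac12\int_{-1/2}^{1/2}\dd t\sum_j\ln\big[1-\rho_j^0(t,m)^2\big].
\end{equation}
The constant $c_*$ is finite by the bounds above and positive because $\mathsf x\ne0$. Substituting Eq.~(\ref{Iasym}) into Eq.~(\ref{def}) proves Eq.~(\ref{main}).

To identify $c_*$, note that only $f_0-\partial_uf_1$ and $g_0+\partial_{u'}g_1$ enter the pairing with the kernel (\ref{K0}). The opposite combinations decouple in Eq.~(\ref{gt}). What remains is the vacuum of a two-dimensional field of mass $m$, smeared along null half-lines that bound two wedges at unit distance. Thus $I_2(m)$ is the mutual information of these wedges. Its integral $c_*$ is the coefficient for parallel faces, whose numerical value we quoted from Ref.~\cite{Cas}.

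We can now remove the coordinate $R$ from the result. By Eq.~(\ref{sigma}), the walls of the film are at geodesic distances $d_1$ and $d_2$ from $C_0$, where $d_1^2=2\Lambda\epsilon$ and $d_2^2=2\Lambda(\epsilon+\delta)$ to leading order. Rescale $R$ by a function of $z$ so that $\Lambda$ is constant. Both distances are then constant over the horizon, and
\begin{equation}
S=\frac{c_*}{2}\Big(\frac1{d_1^2}-\frac1{d_2^2}\Big)\Ar+o(d_1^{-2}),\qquad
\Ar=\int\det\Big(\frac1\Lambda\int_{C_0}^{C_1}q^{-1}\dd\lambda\Big)^{-1/2}\dd^2z .
\label{Aret}
\end{equation}
We call $\Ar$ the retarded area. It does not depend on the labels $z$ or on the normalization of $\lambda$. The single condition $d_1^{-2}-d_2^{-2}=1/(2c_*)$, in Planck units, makes the leading term $\Ar/4$ for every black hole at every time.

\section{Retarded area of the accelerating black hole}

Let $\dd A_i$ be the area element of $C_i$. Equation (\ref{sigma}) gives
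\begin{equation}
\dd\Ar=\Delta^{1/2}\sqrt{\dd A_0\,\dd A_1}.
\label{vv}
\end{equation}
On a light cone in flat space $\Delta=1$, and we recover Casini's formula for two spheres. If $q$ is constant along the generators, or if $C_0$ approaches $C_1$, then $\Ar$ is the ordinary area.

Assume now the null energy condition and a nonnegative horizon expansion $\vartheta$. For an event horizon with complete generators, the second follows from the first \cite{Haw}. For Kinnersley's metric $R_{ab}=2r^{-2}(\dot M+3M\psi)\nabla_av\nabla_bv$, so the energy condition reads $\dot M\ge3M|{\bf a}|$.

Keep $C_0$ fixed and move $C_1$ along the generators. Then $\partial_\lambda\ln\Delta=2/\Lambda-\vartheta_c$, where $\vartheta_c$ is the expansion of the light cone from the initial point \cite{Vis}. The Raychaudhuri equation gives $\vartheta_c\le2/\Lambda$. Hence $\Delta\ge1$, and
\begin{equation}
\partial_\lambda\ln\dd\Ar\ge\tfrac12\vartheta\ge0 .
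\end{equation}
This is a second law for the entropy of the film. Moreover, $\sqrt{\det}$ is concave on positive $2\times2$ matrices, so
\begin{equation}
\sqrt{\det Q}\ge\int(\det q)^{-1/2}\dd\lambda\ge\Lambda(\det q_1)^{-1/2}.
\end{equation}
Together with Eq.~(\ref{vv}), this yields
\begin{equation}
\sqrt{\dd A_0\,\dd A_1}\le\dd\Ar\le\dd A_1 .
\end{equation}
The upper bound is strict on every generator that expands between the two sections.

For the examples we move $C_0$ into the remote past, after taking $\epsilon\to0$. When the integrals converge, $\Ar$ then depends on $C_1$ alone.

An exact example is ${\bf a}=0$ and $M=\dot Mv$, with constant $0<\dot M<1/16$. The horizon is $r_H=xv$, where $4x=1-\sqrt{1-16\dot M}$. Also $\kappa=n/v$, where $n=(1-2x)/2x>1$. As $v_0\to0$, Eq.~(\ref{gen}) gives $\Lambda=v_1/(n+1)$ and $Q=q_1^{-1}v_1/(n-1)$. Therefore
\begin{equation}
\Ar=\frac{n-1}{n+1}\,A=\sqrt{1-16\dot M}\;A .
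\end{equation}

For an accelerating hole we evaluate Eq.~(\ref{Aret}) in perturbation theory about Schwarzschild, where $\kappa=1/4M$. To first order,
\begin{equation}
\frac{\dd\Ar}{\dd A}=1-\int_{-\infty}^{v}e^{-\kappa(v-v')}\vartheta(v')\,\dd v',
\label{lin}
\end{equation}
with $\vartheta$ now measured per unit $v$. When $\vartheta$ varies slowly this is $1-\vartheta/\kappa$, the density of the dynamical entropy of Hollands, Wald and Zhang \cite{HWZ}.

The linearized Raychaudhuri equation is $\dot\vartheta=\kappa\vartheta-(\dot M+3M\psi)/2M^2$. We take its bounded solution and substitute it into Eq.~(\ref{lin}). For the black hole of Ref.~\cite{HZ}, with our universal cutoff, the entropy per unit horizon area is
\begin{equation}
\sigma_S=\frac14\left\{1-\frac1M\int_{-\infty}^{\infty}e^{-|v-v'|/4M}\Big[\dot M(v')+3Ma(v')\cos\theta\Big]\dd v'\right\}
\label{dens}
\end{equation}
to first order in $\dot M$ and $Ma$. For an arbitrary direction of acceleration, $a\cos\theta$ is replaced by $\psi$. Future values of $M$ and $a$ appear because they fix the position of the event horizon.

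For constant $M$ and $a$, Eq.~(\ref{dens}) gives $\sigma_S=\frac14(1-24Ma\cos\theta)$, and the total entropy changes at second order. To first order, Eqs.~(\ref{gRR}) and (\ref{gen}) give
\begin{equation}
r_H=2M+8M^2a\cos\theta,\quad\frac{\dd\theta}{\dd v}=3a\sin\theta,\quad
\vartheta=6a\cos\theta,\quad\kappa^{-1}=4M(1+12Ma\cos\theta),
\end{equation}
and the shear vanishes. Expanding the average in Eq.~(\ref{Aret}) one order further, we get $\dd\Ar/\dd A=1-\vartheta/\kappa+\dot\vartheta/\kappa^2+O(a^3)$, where the dot is taken along a generator. The total area is constant, so $\int\vartheta\,\dd A=0$. The two corrections then average to $-96M^2a^2$ and $-192M^2a^2$, and
\begin{equation}
\Ar=A\left(1-288M^2a^2+\dots\right).
\end{equation}

\section{Conclusions}

We have derived the leading entropy of a thin film at an arbitrary smooth horizon from the Hadamard condition. The factor $\delta/[\epsilon(\epsilon+\delta)]$ found by He and Zhao is exact at this order, for every fixed ratio $\delta/\epsilon$. Once the walls are placed at constant proper distances, the entropy is proportional to the retarded area. For an accelerating hole this differs from the area both locally and in total.

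The same factor appears in a semiclassical thermal count, which we give as a comparison and not as part of the proof. In the limit of Sec.~III, a quantum with radial momentum $p>0$ has energy $pR+k\cdot Qk/2p$ for the boost about $C_0$. Fill these modes at temperature $1/2\pi$ and integrate the Bose entropy over the film with the measure $\dd^2z\,\dd^2k\,\dd R\,\dd p/(2\pi)^3$. The result is Eq.~(\ref{main}) with $1/(720\pi)$ in place of $c_*/4$. For a stationary horizon $Q=q^{-1}/\kappa$, and this is the usual thin film formula. Assigning one local temperature to all modes amounts to taking $Q$ proportional to $q^{-1}$, which generally fails when the horizon shears.

Our result concerns a free field on a fixed background, and it gives only the leading term. It does not cover horizons with creases, or the limit $\delta\sim\epsilon^2$ discussed in Ref.~\cite{HZ}. The number $1/4$ still requires one choice of cutoff, but that choice is now independent of the time, the angle, the state and the black hole.

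\end{document}
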